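\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dz}{\,dz}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[A short proof of the equivalence of solutions]{A short proof of the
equivalence of viscosity and weak solutions for a $p$-parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Siltakoski's theorem on the equation
\[
\partial_t u-\Delta_p u=f(Du):
\]
up to the choice of a representative, its bounded viscosity supersolutions
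are exactly its bounded lower semicontinuous weak supersolutions. Here $p>1$
and $f$ is continuous with $f(\xi)=o(|\xi|^p)$. The proof needs no comparison
principle and is the same in the singular and degenerate cases.
\end{abstract}

\maketitle

\section{Introduction}

A function that is not smooth can solve a differential equation in more than
one sense. For a weak solution the derivatives are moved onto a test function
by integrating by parts, and for a viscosity solution they are moved onto a
smooth function that touches the graph. Proofs that the two notions agree go
back to Ishii \cite{Ish95} for linear equations and to Juutinen, Lindqvist and
Manfredi \cite{JLM01} for the $p$-Laplacian. Siltakoski \cite{Sil21} extended
the equivalence to a parabolic equation with a first-order term. The purpose
of this note is to give a simpler proof of that theorem.

The equation in question is
\begin{equation}\label{eq:main}
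\partial_t u-\Delta_p u=f(Du),
\end{equation}
where $1<p<\infty$ and $f$ is continuous and grows more slowly than $|\xi|^p$.
We prove that every bounded viscosity supersolution is a weak supersolution
(Theorem \ref{thm:vw}). Conversely, every bounded lower semicontinuous weak
supersolution $u$ agrees almost everywhere with its regularization $u_*$, and
$u_*$ is a viscosity supersolution (Theorem \ref{thm:wv}). These are Theorems
4.5 and 3.5 of \cite{Sil21}, under a slightly weaker growth condition. The
choice of the representative $u_*$ is implicit there and cannot be avoided,
see Remark \ref{rem:conventions}. Apart from basic real analysis, the only
result we quote is Alexandrov's theorem.

In \cite{Sil21} the passage from weak to viscosity supersolutions rests on a
comparison principle. Its proof takes separate lemmas for $p<2$ and $p\geq2$,
a locally Lipschitz approximation of $f$ and Gr\"onwall's inequality. We
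bypass all of this. It is enough to lift a touching function $\phi$ by an
arbitrarily small height $l$. The test function $(\phi+l-u)_+^2$ is then so
small compared with its derivative in $u$ that the diffusion absorbs the
first-order term at once.

For the opposite direction we keep the outline of \cite{Sil21}, which follows
Julin and Juutinen \cite{JJ12}: the inf-convolutions of a viscosity
supersolution are weak supersolutions, and one passes to the limit. Both steps
become shorter. In the first, we cut off the flux $|\xi|^{p-2}\xi$ near the
origin instead of regularizing it. The viscosity inequality then applies
directly to the modified operator, with a uniformly small error and for every
$p$. In the second, one estimate for an ordered pair of supersolutions
replaces both the Caccioppoli inequality and the lemma on $L^r$ convergence of
the gradients. The quantitative vector inequalities for the $p$-Laplacian are
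not used anywhere. Their place is taken by Lemma \ref{lem:alg}, which also
handles $f$ in both directions.

Several of our tools are borrowed. The inf-convolution with a large exponent,
combined with Alexandrov's theorem and Fatou's lemma, is from \cite{JJ12}. The
pointwise information in Lemma \ref{lem:pointwise}, including the treatment of
critical points, is essentially from \cite{Sil21}. Testing with a truncated
difference to obtain convergence of gradients is an idea of Boccardo and Murat
\cite{BM92}, used for supersolutions in \cite{LM07,KKP10,Sil21}. The first
step in the proof of Theorem \ref{thm:wv} is a variant of an argument in
\cite{JLM01,Sil21}. Testing at levels near an extremum to control a
first-order term is classical for maximum principles, see the proof of
\cite[Theorem 8.1]{GT01}.

Related equivalence results cover non-homogeneous $p$-Laplace equations
\cite{MO19}, parabolic double phase equations \cite{SS25} and Trudinger's
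equation \cite{LPS26}. Each of these works uses a comparison principle to show
that weak solutions are viscosity solutions. Whether an arbitrary weak
supersolution has a lower semicontinuous representative is a separate question
that we do not consider, see \cite{Kuu09,Lia21} and \cite[Section 5]{Sil21}.

Section 2 fixes the definitions and contains the algebraic lemma. We go from
weak to viscosity supersolutions in Section 3 and back in Section 4.

\section{Preliminaries}

Throughout, $1<p<\infty$ and $\Xi\subset\R^N\times\R$ is a bounded domain. We
write $z=(x,t)$, and $B_r(z)$ is a Euclidean ball in $\R^{N+1}$. The operators
$D$, $D^2$ and $\dv$ act on $x$ only. The standard mollification of $v$ in all
$N+1$ variables, with radius $\rho$, is denoted by $v^\rho$. We fix a smooth
non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on
$[2,\infty)$.

For $\xi,\eta\in\R^N$ we put
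\[
A(\xi):=|\xi|^{p-2}\xi,\qquad E(\xi,\eta):=(A(\xi)-A(\eta))\cdot(\xi-\eta),
\]
with $A(0)=0$. Since $A$ is the gradient of the strictly convex function
$|\xi|^p/p$, the continuous function $E$ is positive whenever $\xi\neq\eta$.
For $\xi\neq0$ the Jacobian matrix $A'(\xi)$ is symmetric and positive
definite. If $\phi\in C^2$, then
$\Delta_p\phi:=\dv A(D\phi)=\tr(A'(D\phi)D^2\phi)$ wherever $D\phi\neq0$.

\subsection*{Growth condition}
We assume that $f\in C(\R^N)$ and
\begin{equation}\label{eq:G}
f(\xi)=o(|\xi|^p)\quad\text{as }|\xi|\to\infty.\tag{G}
\end{equation}
This includes the condition $|f(\xi)|\leq C_f(1+|\xi|^\beta)$ with
$1\leq\beta<p$ that is assumed in \cite{Sil21}.

\begin{defn}[Weak supersolution]
A function $u$ with $u,Du\in L^p_{loc}(\Xi)$ is a \emph{weak supersolution} to
\eqref{eq:main} in $\Xi$ if
\begin{equation}\label{eq:weak}
\int_\Xi -u\,\partial_t\varphi+A(Du)\cdot D\varphi-\varphi f(Du)\dz\geq0
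\end{equation}
for every non-negative $\varphi\in C_0^\infty(\Xi)$.
\end{defn}

\begin{defn}[Viscosity supersolution]
Let $u:\Xi\to\R$ be bounded and lower semicontinuous. A function $\phi$
\emph{touches $u$ from below} at $z_0=(x_0,t_0)\in\Xi$ if, in some
neighborhood of $z_0$, it is of class $C^2$ and
\[
\phi(z_0)=u(z_0),\qquad \phi(z)<u(z)\ \text{ for }z\neq z_0,\qquad
D\phi(x,t)\neq0\ \text{ for }x\neq x_0.
\]
We call $u$ a \emph{viscosity supersolution} to \eqref{eq:main} in $\Xi$ if
all such $\phi$ and $z_0$ satisfy
\begin{equation}\label{eq:visc}
\limsup_{z\to z_0,\ x\neq x_0}
\big(\partial_t\phi-\Delta_p\phi-f(D\phi)\big)(z)\geq0.
\end{equation}
\end{defn}

A function $u$ is a subsolution, in either sense, if $-u$ is a supersolution
to the equation with $-f(-\xi)$ in place of $f(\xi)$. It therefore suffices to
discuss supersolutions.

For a bounded measurable $u$ we define the regularization
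\[
u_*(z):=\lim_{r\to0}\ \essinf_{B_r(z)}u.
\]
It is bounded and lower semicontinuous, and $u_*\leq u$ at the Lebesgue points
of $u$. If $u$ is lower semicontinuous, then also $u\leq u_*$, and so $u=u_*$
almost everywhere. If $u$ is continuous, then $u=u_*$ everywhere.

\begin{rem}\label{rem:conventions}
We have made explicit two conventions on which the proofs in \cite{Sil21} also
rely. Both are necessary already for $N=1$, $p=2$, $f=0$ and $\Xi=(-1,1)^2$.

First, a weak supersolution must be represented by $u_*$. The function that
equals $-1$ at the origin and $0$ elsewhere is a lower semicontinuous weak
supersolution, but $\phi=-1+x-t$ violates \eqref{eq:visc}.

Second, touching is a local notion. The function $u=x^2-2|x|$ is not a weak
supersolution, yet no $\phi$ satisfies the touching conditions in all of
$\Xi$. Indeed, the corner excludes $x_0=0$, and for $x_0\neq0$ the function
$\phi(\cdot,t_0)$ would be strictly monotone and would exceed $u$ at $-x_0$.
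\end{rem}

\begin{lem}\label{lem:alg}
Let $G:\R^N\to\R^d$ be continuous with $G(\xi)=o(|\xi|^p)$ as
$|\xi|\to\infty$. For every $\sigma>0$ there is $K>0$ such that for all
$\xi,\eta\in\R^N$
\[
|G(\xi)-G(\eta)|\leq\sigma(1+|\xi|^p+|\eta|^p)+K\min\{E(\xi,\eta),1\}.
\]
\end{lem}

\begin{proof}
The pairs with $|G(\xi)-G(\eta)|\geq\sigma(1+|\xi|^p+|\eta|^p)$ form a compact
set that does not meet the diagonal. On this set the quotient
$|G(\xi)-G(\eta)|/\min\{E(\xi,\eta),1\}$ is continuous, hence bounded.
\end{proof}

\section{Weak solutions are viscosity solutions}

The argument consists of a single test of the equation. Since the touching is
strict in space and time, the test function has compact support and the time
derivative contributes nothing.

\begin{thm}\label{thm:wv}
Let $u$ be a bounded weak supersolution to \eqref{eq:main} in $\Xi$. Then
$u_*$ is a viscosity supersolution in $\Xi$. If $u$ is lower semicontinuous,
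then $u=u_*$ almost everywhere.
\end{thm}

\begin{proof}
The last assertion was noted in Section 2. Suppose that $\phi$ touches $u_*$
from below at $z_0$ and that \eqref{eq:visc} fails. Write $B_r=B_r(z_0)$.
There are $r,\sigma>0$ such that the touching conditions hold in a
neighborhood of $\overline{B}_{3r}\subset\Xi$ and
\begin{equation}\label{eq:strict}
\partial_t\phi-\dv A(D\phi)-f(D\phi)\leq-2\sigma
\quad\text{in }B_{3r}\cap\{x\neq x_0\}.
\end{equation}

\textbf{(Step 1)} We check that \eqref{eq:strict} holds in all of $B_{3r}$ in
the sense of distributions. Let $0\leq\varphi\in C_0^\infty(B_{3r})$ and
$\chi_\delta(x):=\chi(|x-x_0|/\delta)$. Multiplying \eqref{eq:strict} by
$\varphi\chi_\delta$ and integrating by parts gives
\[
\int\chi_\delta\big(\varphi\,\partial_t\phi+A(D\phi)\cdot D\varphi
-\varphi f(D\phi)+2\sigma\varphi\big)\dz
\leq-\int\varphi A(D\phi)\cdot D\chi_\delta\dz.
\]
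The field $D\chi_\delta$ is supported in $\{|x-x_0|\leq2\delta\}$ and
satisfies $\int D\chi_\delta\,dx=0$ and
$\int|D\chi_\delta|\,dx=C\delta^{N-1}$. On the right we may thus subtract from
$\varphi A(D\phi)$ its value at $(x_0,t)$. By uniform continuity, the
right-hand side tends to zero as $\delta\to0$, and the claim follows.

\textbf{(Step 2)} Set
\[
h:=u-\phi,\qquad F:=A(Du)-A(D\phi),\qquad
e:=F\cdot Dh=E(Du,D\phi)\in L^1(B_{3r}).
\]
Since $D\phi$ is bounded, Young's inequality gives $e\geq\frac12|Du|^p-C$, so
that $1+|Du|^p+|D\phi|^p\leq C'+2e$. Lemma \ref{lem:alg}, with $\sigma/C'$ in
place of $\sigma$, now provides $K>0$ such that
$|f(Du)-f(D\phi)|\leq\sigma+Ke$. Subtracting the inequalities for $u$ and
$\phi$, we obtain in the sense of distributions
\begin{equation}\label{eq:h}
\partial_t h-\dv F\geq\sigma-Ke\quad\text{in }B_{3r}.
\end{equation}

The lower semicontinuous function $u_*-\phi$ has a positive minimum on
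$\overline{B}_{3r}\setminus B_r$. Choose $l\in(0,1/K]$ below this minimum.
Since $u\geq u_*$ a.e., we have $h\geq0$ a.e.\ in $B_{3r}$ and $h\geq l$ a.e.\
in $B_{3r}\setminus B_r$. Hence for $\rho<r/2$ the function
$m_\rho:=(l-h^\rho)_+$ has compact support in $B_{2r}$ and
$0\leq m_\rho\leq l$. We mollify \eqref{eq:h}, multiply by $m_\rho^2$ and
integrate over $B_{2r}$. The term
$m_\rho^2\,\partial_th^\rho=-\frac13\partial_t(m_\rho^3)$ integrates to zero,
and we are left with
\[
\int_{B_{2r}}m_\rho^2(\sigma-Ke^\rho)+2m_\rho F^\rho\cdot Dh^\rho\dz\leq0.
\]
As $\rho\to0$, we have $m_\rho\to m:=(l-h)_+$ almost everywhere. Moreover,
both $e^\rho$ and $F^\rho\cdot Dh^\rho$ tend to $e$ in $L^1(B_{2r})$, because
$F\in L^{p/(p-1)}(B_{3r})$ and $Dh\in L^p(B_{3r})$. Therefore
\[
\int_{B_{2r}}\sigma m^2+(2-Km)\,m\,e\dz\leq0.
\]
Since $e\geq0$ and $Km\leq Kl\leq1$, this forces $m=0$. Thus $u\geq\phi+l$
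a.e.\ in $B_{2r}$, and so $u_*(z_0)\geq\phi(z_0)+l$. This contradicts
$u_*(z_0)=\phi(z_0)$.
\end{proof}

\section{Viscosity solutions are weak solutions}

In this section $u$ is a viscosity supersolution to \eqref{eq:main} in $\Xi$
and $M:=\sup_\Xi|u|$. Fix $q>2$ so large that
\[
\gamma:=p-2+\frac{q-2}{q-1}>0,
\]
and put $H(x,t):=|x|^q+t^2$. For $j\in\mathbb{N}$ and $z\in\R^{N+1}$ we define
the \emph{inf-convolution}
\[
u_j(z):=\inf_{z'\in\Xi}\big\{u(z')+jH(z-z')\big\}.
\]
These functions are Lipschitz, twice differentiable almost everywhere, and
increase pointwise to $u$. Their pointwise properties are proved at the end of
the section, in Lemmas \ref{lem:basic} and \ref{lem:pointwise}, directly from
the definitions. We first use them to integrate the equation.

\begin{lem}\label{lem:infweak}
Let $U\Subset\Xi$ be open. For all large $j$, the function $u_j$ is a weak
supersolution to \eqref{eq:main} in $U$.
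\end{lem}

\begin{proof}
Take $j$ so large that the infimum is attained for every $z\in U$, see Lemma
\ref{lem:basic}. Write $v:=u_j$ and $g:=\partial_tv-f(Dv)\in L^\infty(U)$. For
$\delta>0$ the field $A_\delta(\xi):=\chi(|\xi|/\delta)A(\xi)$ is smooth,
since it vanishes near the origin. Its Jacobian matrix
\[
A_\delta'(\xi)=\chi\Big(\frac{|\xi|}{\delta}\Big)A'(\xi)
+\frac{|\xi|}{\delta}\,\chi'\Big(\frac{|\xi|}{\delta}\Big)\,
|\xi|^{p-2}\,\frac{\xi\otimes\xi}{|\xi|^2}
\]
is symmetric and positive semidefinite, and the last term vanishes unless
$\delta\leq|\xi|\leq2\delta$. The two inequalities in Lemma
\ref{lem:pointwise}(i), one for each term, give
\begin{equation}\label{eq:cut}
\tr\big(A_\delta'(Dv)D^2v\big)\leq\chi(|Dv|/\delta)\,g+C\delta^\gamma
\quad\text{a.e.\ in }U,
\end{equation}
with $C$ independent of $\delta$. Where $Dv=0$, this inequality is trivial.

Let $0\leq\varphi\in C_0^\infty(U)$. For the smooth functions $v^\rho$ we have
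\[
-\int_UA_\delta(Dv^\rho)\cdot D\varphi\dz
=\int_U\varphi\tr\big(A_\delta'(Dv^\rho)D^2v^\rho\big)\dz.
\]
By Lemma \ref{lem:basic}, both integrands converge almost everywhere as
$\rho\to0$. The left one is uniformly bounded. The right one is uniformly
bounded from above, since $A_\delta'\geq0$, $|Dv^\rho|\leq C_j$ and
$D^2v^\rho\leq C_jI$. Fatou's lemma and \eqref{eq:cut} yield
\[
-\int_UA_\delta(Dv)\cdot D\varphi\dz
\leq\int_U\varphi\big(\chi(|Dv|/\delta)\,g+C\delta^\gamma\big)\dz.
\]
We let $\delta\to0$ using bounded convergence. As $g\geq0$ a.e.\ in
$\{Dv=0\}$ by Lemma \ref{lem:pointwise}(ii), we get
\[
-\int_UA(Dv)\cdot D\varphi\dz\leq\int_{U\cap\{Dv\neq0\}}\varphi g\dz
\leq\int_U\varphi g\dz.
\]
After an integration by parts in time, this is \eqref{eq:weak} for $v$.
\end{proof}

The next estimate is the only one needed to let $j\to\infty$. For a
non-negative $\theta\in C_0^1(U)$ we abbreviate
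\[
R_\theta(v):=\int_U|v|\,|\partial_t\theta|+|Dv|^{p-1}|D\theta|
+|f(Dv)|\,\theta\dz.
\]

\begin{lem}\label{lem:pair}
Let $v\leq w$ be Lipschitz continuous weak supersolutions to \eqref{eq:main}
in $U$. Then for every $\delta>0$
\[
\int_{\{w-v<\delta\}}\theta\,E(Dv,Dw)\dz
\leq\delta\big(R_\theta(v)+R_\theta(w)\big).
\]
\end{lem}

\begin{proof}
By mollification, non-negative Lipschitz test functions with compact support
are admissible. Let $m:=\min\{w-v,\delta\}\in[0,\delta]$, so that $Dm=Dw-Dv$
a.e.\ in $\{w-v<\delta\}$ and $Dm=0$ a.e.\ elsewhere. We test the inequality
for $v$ with $\theta m$ and the one for $w$ with $\theta(\delta-m)$. Adding
the results gives
\begin{align*}
\int_{\{w-v<\delta\}}\theta\,E(Dv,Dw)\dz
\leq{}&\int_U\theta\big(m\,\partial_tv+(\delta-m)\,\partial_tw\big)\dz\\
&+\int_U\big(mA(Dv)+(\delta-m)A(Dw)\big)\cdot D\theta\dz\\
&-\int_U\theta\big(mf(Dv)+(\delta-m)f(Dw)\big)\dz.
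\end{align*}
The last two integrals are estimated by using $0\leq m\leq\delta$. In the
first one,
\[
m\,\partial_tv+(\delta-m)\,\partial_tw=\partial_tW,\quad\text{where}\quad
W:=\delta w-\int_0^{w-v}\min\{s,\delta\}\,ds.
\]
Since $\delta v\leq W\leq\delta w$, an integration by parts bounds this
integral by $\delta\int_U(|v|+|w|)|\partial_t\theta|\dz$.
\end{proof}

We apply the lemma twice. With a large $\delta$ it bounds the gradients
$Du_j$, and with a small $\delta$ it makes them converge.

\begin{thm}\label{thm:vw}
Let $u$ be a bounded viscosity supersolution to \eqref{eq:main} in $\Xi$. Then
$u$ is a weak supersolution in $\Xi$.
\end{thm}

\begin{proof}
Take open sets $V\Subset U\Subset\Xi$ and $\psi\in C_0^\infty(U)$ with
$0\leq\psi\leq1$ and $\psi=1$ in $V$. Set $\theta:=\psi^p$. We consider only
indices so large that Lemma \ref{lem:infweak} applies. The constants below do
not depend on these indices.

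\textbf{(Step 1)} Since $|u_j|\leq M$ and $|D\theta|\leq C\psi^{p-1}$, Young's
inequality and \eqref{eq:G} give for every $\sigma>0$
\begin{equation}\label{eq:young}
R_\theta(u_j)\leq\sigma\int_U\theta|Du_j|^p\dz+C_\sigma.
\end{equation}
Let $t_1$ be a lower bound for $t$ in $\Xi$. Then $w:=M+|f(0)|(t-t_1)$ is a
weak supersolution with $w\geq u_j$ and $Dw=0$. For a fixed
$\delta_0>M+\sup_\Xi w$, Lemma \ref{lem:pair} reads
\[
\int_U\theta|Du_j|^p\dz\leq\delta_0\big(R_\theta(u_j)+R_\theta(w)\big).
\]
Taking $\sigma=1/(2\delta_0)$ in \eqref{eq:young}, we conclude that
\begin{equation}\label{eq:bound}
\int_V|Du_j|^p\dz\leq C_0\quad\text{and}\quad R_\theta(u_j)\leq C_0.
\end{equation}

\textbf{(Step 2)} For $i\geq j$ we have $u_j\leq u_i\leq u$. Hence Lemma
\ref{lem:pair} and \eqref{eq:bound} imply that for every $\delta>0$
\[
\int_V\min\{E(Du_j,Du_i),1\}\dz
\leq2C_0\delta+\big|V\cap\{u-u_j\geq\delta\}\big|.
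\]
Since $u_j\to u$ pointwise and $\delta$ is arbitrary, the left-hand side tends
to zero as $i,j\to\infty$. Lemma \ref{lem:alg} applies to
$G(\xi):=(\xi,A(\xi),f(\xi))$ and shows that for every $\sigma>0$
\[
\limsup_{i,j\to\infty}\int_V|G(Du_j)-G(Du_i)|\dz\leq\sigma(|V|+2C_0).
\]
Thus $G(Du_j)$ converges in $L^1(V)$, and in particular so does $Du_j$. As
$u_j\to u$ in $L^1(V)$, the limit of $Du_j$ is the weak gradient $Du$. Along a
subsequence $Du_j\to Du$ almost everywhere. Therefore $Du\in L^p(V)$ by
\eqref{eq:bound} and Fatou's lemma, and the limit of $G(Du_j)$ is $G(Du)$. We
can now pass to the limit in every term of \eqref{eq:weak} for $u_j$ whenever
$\varphi\in C_0^\infty(V)$. Since $V\Subset\Xi$ was arbitrary, the theorem
follows.
\end{proof}

It remains to prove the pointwise properties of $u_j$. Those in the next lemma
are standard. We use Alexandrov's theorem \cite[Section 6.4]{EG15}: a concave
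function on an open ball has a second-order Taylor expansion at almost every
point.

\begin{lem}\label{lem:basic}
The inf-convolutions have the following properties.
\begin{enumerate}
\item[(i)] In $\Xi$ we have $-M\leq u_j\leq u_{j+1}\leq u$ and $u_j\to u$
pointwise. If $U\Subset\Xi$ and $j$ is large, then for each $z\in U$ the
infimum defining $u_j(z)$ is attained at some $\hat z\in\Xi$.
\item[(ii)] The function $u_j$ is Lipschitz in $\Xi$. There is a constant
$C_j$ such that $|Du_j^\rho|\leq C_j$ and $D^2u_j^\rho\leq C_jI$ in $\Xi$ for
all $\rho<1$.
\item[(iii)] For almost every $z\in\Xi$ there is a polynomial $P$ of degree at
most two such that
\begin{equation}\label{eq:taylor}
u_j(z+\zeta)=P(z+\zeta)+o(|\zeta|^2)\quad\text{as }\zeta\to0\text{ in }\R^{N+1}.
\end{equation}
At such a point $Du_j^\rho(z)\to Du_j(z)$ and
$D^2u_j^\rho(z)\to D^2u_j(z):=D^2P(z)$ as $\rho\to0$.
\end{enumerate}
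\end{lem}

\begin{proof}
The inequalities in (i) are immediate. Only the points $z'$ with
$jH(z-z')\leq2M$ matter in the infimum. For $z\in U$ and large $j$ they form a
compact subset of $\Xi$, which shrinks to $z$ as $j\to\infty$. The rest of (i)
thus follows from the lower semicontinuity of $u$.

Fix a ball that contains the closed $1$-neighborhood of $\Xi$. Since $H\in
C^2$ and $\Xi$ is bounded, there is $c_j$ such that $u_j(z)-c_j|z|^2$ is an
infimum of concave functions on this ball. It is therefore concave and locally
Lipschitz there, which gives (ii). Alexandrov's theorem gives
\eqref{eq:taylor}. Finally, differentiating the mollifier shows that the
derivatives of $(u_j-P)^\rho$ of order $n\leq2$ at $z$ are $o(\rho^{2-n})$,
while $P^\rho-P$ is constant.
\end{proof}

\begin{lem}\label{lem:pointwise}
Let $v:=u_j$ and $g:=\partial_tv-f(Dv)$. Suppose that \eqref{eq:taylor} holds
at $z=(x,t)\in\Xi$ and that the infimum defining $v(z)$ is attained at
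$\hat z=(\hat x,\hat t)\in\Xi$. Then the following hold at $z$.
\begin{enumerate}
\item[(i)] If $Dv\neq0$, then
\[
\tr\big(A'(Dv)D^2v\big)\leq g\qquad\text{and}\qquad
|Dv|^{p-2}D^2v\leq C(j,q)|Dv|^\gamma I.
\]
\item[(ii)] If $Dv=0$, then $g\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
For all $a\in\R^{N+1}$ and $b\in\Xi$ we have
\begin{equation}\label{eq:ab}
v(a)\leq u(b)+jH(a-b),\quad\text{with equality at }(a,b)=(z,\hat z).
\end{equation}
Varying $a$ alone, we find that at $z$
\begin{equation}\label{eq:derivatives}
\partial_tv=2j(t-\hat t),\qquad|Dv|=jq|x-\hat x|^{q-1},\qquad
D^2v\leq jq(q-1)|x-\hat x|^{q-2}I.
\end{equation}
This proves the second inequality in (i).

Suppose that $Dv(z)\neq0$ and let $\sigma>0$. Taking
$(a,b)=(z+\zeta,\hat z+\zeta)$ in \eqref{eq:ab} and using \eqref{eq:taylor},
we see that
\[
\phi(\hat z+\zeta):=P(z+\zeta)-jH(z-\hat z)-\sigma|\zeta|^2
\]
touches $u$ from below at $\hat z$, with $D\phi\neq0$ near $\hat z$. Hence
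\eqref{eq:visc} gives $\tr\big(A'(Dv)(D^2v-2\sigma I)\big)\leq g$ at $z$.
Letting $\sigma\to0$ completes the proof of (i).

Suppose that $Dv(z)=0$. Then $\hat x=x$ by \eqref{eq:derivatives}. Taking
$a=z$ in \eqref{eq:ab} shows that
\[
\phi(b):=v(z)-jH(z-b)-H(\hat z-b),\qquad b=(y,s),
\]
touches $u$ from below at $\hat z$. Indeed, $\phi$ depends on $y$ only through
the term $-(j+1)|y-x|^q$, so that $D\phi\neq0$ for $y\neq x$. For such $y$ we
compute
\[
\Delta_p\phi=-c\,|y-x|^{(p-1)(q-1)-1}=-c\,|y-x|^{\gamma(q-1)}
\]
with a constant $c$, and this tends to zero as $y\to x$. Since
$D\phi(\hat z)=0$ and $\partial_s\phi(\hat z)=2j(t-\hat t)=\partial_tv(z)$,
condition \eqref{eq:visc} becomes $\partial_tv(z)-f(0)\geq0$.
\end{proof}

\end{document}
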